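\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
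\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}

\begin{document}

\title[Boundary stabilization below the Lipschitz threshold]{Boundary stabilization of quasilinear Maxwell equations below the Lipschitz threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasilinear Maxwell equations; Silver--M\"uller boundary condition; anisotropic materials; rough initial data; Strichartz estimates; exponential stability}
\subjclass[2020]{35Q61, 35L50, 35L60, 35B40, 35B45}

\begin{abstract}
We study the quasilinear, nonhomogeneous, anisotropic Maxwell system with a Silver--M\"uller boundary condition. On strictly star-shaped domains, its solutions are known to exist globally and to decay exponentially if the data are small in $\cH^3$. We show that smallness in $\cH^s$ for some $s>7/3$ is enough. The data need not be Lipschitz continuous, and if they lie in $\cH^3$, their norm in this space may be arbitrarily large. Global existence and exponential decay of the energy hold on every bounded smooth domain on which the linearized problem is exponentially stable. The proof rests on a Strichartz estimate up to the boundary for rough anisotropic coefficients, with no condition on the multiplicity of the characteristics or on glancing rays.
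\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to lower the regularity at which an absorbing boundary stabilizes the quasilinear Maxwell system. We prove that fields which are initially small in $\cH^s$ for some $s>7/3$ exist for all times and decay exponentially. This exponent lies below the value $5/2$ at which the energy method stops.

Let $\Omega\subset\RR^3$ be a bounded domain with boundary $\Gamma$ and outer unit normal $\nu$. In a charge-free medium with permittivity $\ep$ and permeability $\mu$, the electric and magnetic fields satisfy
\begin{equation}\label{eq:maxwell}
\begin{aligned}
\partial_t(\ep(x,E)E)=\curl H,\qquad \partial_t(\mu(x,H)H)&=-\curl E, && t\ge0,\ x\in\Omega,\\
\div(\ep(x,E)E)=0,\qquad \div(\mu(x,H)H)&=0, && t\ge0,\ x\in\Omega,\\
H\times\nu+(\lambda(x)(E\times\nu))\times\nu&=0, && t\ge0,\ x\in\Gamma,\\
(E,H)(0)&=U^{(0)}, && x\in\Omega.
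\end{aligned}
\end{equation}
The Silver--M\"uller condition in the third line, with a positive definite tensor $\lambda$, is the only source of dissipation.

We review the earlier work. For linear materials, exponential stability and observability were obtained by multipliers \cite{El,Ko} and by microlocal methods \cite{Ph}. Schnaubelt and Spitz \cite{SS} proved local well-posedness of \eqref{eq:maxwell} in $\cH^3$. Building on this, Pokojovy and Schnaubelt \cite{PS} showed global existence and exponential decay for data that are small in $\cH^3$, on strictly star-shaped domains and under a multiplier condition on $\ep$ and $\mu$. Nutt and Schnaubelt \cite{NS} proved a new normal trace estimate and extended the decay result, for small $\cH^3$ data, to state-dependent $\lambda$. Interior damping is treated in \cite{LPS}.

On $\RR^3$, Kato's theory \cite{Ka} gives local solutions for $s>5/2$. For wave equations, Bahouri and Chemin \cite{BC} and Tataru \cite{Ta} went below this threshold by means of Strichartz estimates. The same was done for the Maxwell system on $\RR^3$ with isotropic or partially anisotropic laws by Schippa \cite{Sc}, and with a class of fully anisotropic laws by Schippa and Schnaubelt \cite{ScS}. On domains, Burq and Schippa \cite{BS} proved Strichartz estimates for isotropic media and perfectly conducting boundaries, and they improved the nonlinear theory in two dimensions. They reflect the solution across the boundary, as in \cite{BSS}. We know of no result below $5/2$ for problem \eqref{eq:maxwell}, even locally in time.

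Our Theorem~\ref{thm:main} keeps the assumptions of \cite{PS} on the material tensors and replaces smallness in $\cH^3$ by smallness in $\cH^s$, $s>7/3$. Two obstacles have to be overcome. First, the linearization at a small solution can be isotropic, uniaxial or biaxial, with a type that changes from point to point. In biaxial media, waves decay only like $t^{-1/2}$ \cite{Li}, as for the wave equation in the plane. Accordingly, $7/3$ is Tataru's planar exponent $11/6$ increased by $1/2$. Second, neither the medium nor the boundary condition admits a reflection, and characteristics may touch the boundary to high order.

We extend the solution by zero. This creates a source on $\Gamma$, which is square integrable because of the dissipation. At frequency $1/h$ we work on time intervals of length $h^{1/3}$ with wave packets of size $h^{2/3}$, as in \cite{Ta}. The modulus of the wave packet transform then satisfies a transport inequality, and the interior estimate becomes a velocity averaging lemma in the spirit of \cite{GLPS}. The main new point is that the boundary source causes no further loss. The nearly glancing frequencies form a set so small that Bernstein's inequality suffices there. For the other frequencies we prove a trace estimate by a form of spectral averaging (cf.\ \cite{CH}). It is combined with the interior estimate through the Christ--Kiselev lemma \cite{CK}, in the way local smoothing is used in \cite{ST}. The nonlinear argument approximates the data scale by scale, following \cite{BoS,IT}.

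Section~\ref{sec:setting} contains the assumptions and the main result. Energy and observability-type estimates are derived in Section~\ref{sec:energy}. In Section~\ref{sec:proof} we state the Strichartz estimate and deduce Theorem~\ref{thm:main} from it. Section~\ref{sec:aux} collects auxiliary results, and the Strichartz estimate is proved in Section~\ref{sec:strichartz}.

\section{Problem Setting and Main Result}\label{sec:setting}

Let $\Gamma$ be of class $C^5$. We write $\cH^s=\cH^s(\Omega)$ for the $L^2$-Sobolev spaces, $\|\cdot\|_p$ for the norm of $L^p$, and $\tr_\tau$ for the tangential trace. In a mixed norm $L^pX$, the first exponent refers to time. For $U=(E,H)$ we put
\begin{gather*}
\cD(x,U)=(\ep(x,E)E,\mu(x,H)H),\qquad a=\partial_U\cD,\qquad a_0=a(\cdot,0),\qquad b_0=a_0^{-1},\\
MU=(\curl H,-\curl E),\qquad BU=H\times\nu+(\lambda(E\times\nu))\times\nu .
\end{gather*}
Thus $M=A(\nabla)=\sum_jA_j\partial_j$ with real symmetric matrices $A_j$. Primes on $a$ denote derivatives in $U$, and $\div$ acts on both components of a pair of fields. As in \cite{PS}, we assume that
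\begin{equation}\label{ass:coeff}
\begin{split}
&\ep,\mu,\partial_E\ep,\partial_H\mu\in C^3(\overline\Omega\times\RR^3),\qquad \lambda\in C^3(\Gamma),\qquad \ep,\mu,a,\lambda\text{ are symmetric},\\
&a_0\ge2\eta I,\qquad \lambda\ge\eta I,\qquad \lambda\nu^\perp\subset\nu^\perp
\end{split}
\end{equation}
for some $\eta>0$. We only consider fields with values in a small ball on which $a\ge\eta I$.

The formal time derivatives of a solution at $t=0$ are
\[
U^{(1)}=a^{-1}MU^{(0)},\qquad U^{(2)}=a^{-1}\big(MU^{(1)}-a'[U^{(1)},U^{(1)}]\big),
\]
where $a$ and $a'$ are evaluated at $U^{(0)}$. Throughout, we fix
\[
7/3<s<5/2 .
\]
We call $U^{(0)}\in\cH^s$ \emph{$\cH^s$-admissible} if $\div\cD(U^{(0)})=0$ and $BU^{(0)}=BU^{(1)}=0$. It is \emph{$\cH^3$-admissible} if, in addition, $U^{(0)}\in\cH^3$ and $BU^{(2)}=0$.

Let $G^m(J)=\bigcap_{j=0}^mC^j(J,\cH^{m-j})$. By \cite[Theorem~6.4]{SS}, $\cH^3$-admissible data have a unique maximal \emph{classical} solution $U\in G^3([0,T_{\max}))$. If $T_{\max}<\infty$, then the values of $U$ approach the boundary of the above ball or $\|U(t)\|_{\cH^3}$ is unbounded. We use the quantities
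\[
z(t)=\max_{0\le j\le3}\|\partial_t^jU(t)\|_{\cH^{3-j}}^2,\qquad K(t)=\|U(t)\|_{W^{1,\infty}}.
\]
The equation $a\,\partial_tU=MU$ shows that $\|\partial_tU\|_\infty\ls K$.

The linearized problem $a_0\partial_tu=Mu$, $Bu=0$, defines a bounded semigroup $\mathcal T(t)$ on $L^2(\Omega)^6$. Our stability hypothesis is that, for some $\omega_0>0$,
\begin{equation}\label{S}\tag{S}
\|\mathcal T(t)u\|_2\ls e^{-\omega_0t}\|u\|_2\qquad\text{for all }t\ge0\text{ and all }u\text{ with }\div(a_0u)=0 .
\end{equation}
The geometric hypothesis of \cite{PS} is that, for some $\overline\eta,\kappa>0$ and $m(x)=x-x_0$,
\begin{equation}\label{G}\tag{G}
m\cdot\nu\ge\overline\eta\quad\text{on }\Gamma,\qquad a_0+(m\cdot\nabla)a_0\ge\kappa a_0\quad\text{on }\overline\Omega .
\end{equation}
Our main result is proved at the end of Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $7/3<s<5/2$, and assume \eqref{ass:coeff} and \eqref{S}. There are $r,C_0>0$ such that the following holds for all $\cH^s$-admissible data with $\|U^{(0)}\|_{\cH^s}\le r$.
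\begin{enumerate}
\item[(a)] System \eqref{eq:maxwell} has a unique solution $U\in C([0,\infty),\cH^s)\cap C^1([0,\infty),\cH^{s-1})$ with $K\in L^1_{\rm loc}$. It depends continuously on the data in $\cH^s$, uniformly in $t\ge 0$, and
\[
\|U(t)\|_2\le C_0e^{-\omega_0t}\|U^{(0)}\|_2,\qquad
\|U(t)\|_{\cH^s}+\int_0^\infty K\dd t'\le C_0\|U^{(0)}\|_{\cH^s}.
\]
\item[(b)] If $U^{(0)}$ is $\cH^3$-admissible, with any $\cH^3$-norm, then $U$ is a global classical solution and $z(t)\le C_0\|U^{(0)}\|_{\cH^3}^2$.
\item[(c)] Condition \eqref{G} implies \eqref{S}. Under \eqref{G} there is an $\omega>0$, independent of the data, such that
\[
\|U(t)\|_{\cH^s}\le C_0e^{-\omega t}\|U^{(0)}\|_{\cH^s}\qquad\text{and, in case (b),}\qquad z(t)\le C_0e^{-\omega t}\|U^{(0)}\|_{\cH^3}^2 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Parts (b) and (c) give the conclusion of the main theorem of \cite{PS} for all $\cH^3$-admissible data in an $\cH^s$-ball. Under \eqref{S} alone, interpolation gives exponential decay in $\cH^{s'}$ for $s'<s$, and in case (b) for $s'<3$. Hypothesis \eqref{S} cannot be dropped, since for linear material laws it is equivalent to the first estimate in (a). We do not know whether $7/3$ is the best exponent, and we do not treat the state-dependent $\lambda$ of \cite{NS}.
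\end{rem}

We call a classical solution \emph{controlled} on $[0,T]$ if
\begin{equation}\label{eq:controlled}
\|U\|_{L^\infty(0,T;\cH^2)}\le\delta,\qquad \|K\|_{L^1(0,T)}+\|K\|_{L^2(0,T)}\le1 .
\end{equation}
The small number $\delta>0$ is fixed in the proofs. It depends only on $\Omega$, the material laws and $s$, and so do the implicit constants.

\section{Energy and Observability-Type Estimates}\label{sec:energy}

We begin with a linear problem. Let $J=[t_0,t_1]$, and let $\sa\in C^1(J\times\overline\Omega)$ be symmetric and block diagonal with $\eta I\le\sa\ls I$. Put $k(t)=\|\sa(t)-a_0\|_{W^{1,\infty}}+\|\partial_t\sa(t)\|_\infty$. We consider
\begin{equation}\label{eq:linear}
u\in G^1(J),\qquad \sa\,\partial_tu=Mu+f,\qquad Bu=0 .
\end{equation}
The next lemma uses the multiplier of \cite{El,PS}. We keep track of $k$, which will be integrable but not pointwise small.

\begin{lem}\label{lem:energy}
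Let $u$ satisfy \eqref{eq:linear} and set $R=(k\|u\|_2+\|f\|_2)\|u\|_2$. Then
\begin{equation}\label{eq:E1}
\|u(t_1)\|_2^2+\|\tr_\tau u\|_{L^2(J\times\Gamma)}^2\ls\|u(t_0)\|_2^2+\int_JR\dd t .
\end{equation}
If \eqref{G} holds, then also
\begin{equation}\label{eq:E2}
\int_J\|u\|_2^2\dd t\ls\|u(t_0)\|_2^2+\int_J\big(R+\|\div(\sa u)\|_2\|u\|_2\big)\dd t .
\end{equation}
\end{lem}

\begin{proof}
Write $u=(E,H)$. Integration by parts gives $\int_\Omega Mu\cdot u=-\int_\Gamma\lambda(E\times\nu)\cdot(E\times\nu)$. Moreover $|H\times\nu|\ls|E\times\nu|$ on $\Gamma$. Differentiating $\int_\Omega\sa u\cdot u$, we obtain \eqref{eq:E1}.

Let $\sa=\diag(\sa_1,\sa_2)$. The equation yields
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega(m\times\sa_1E)\cdot\sa_2H=-\int_\Omega\big(\curl E\cdot(m\times\sa_1E)+\curl H\cdot(m\times\sa_2H)\big)+O(R).
\]
We insert the identity
\[
\curl E\cdot(m\times\sa_1E)=\div\big(\tfrac12(\sa_1E\cdot E)m-(m\cdot E)\sa_1E\big)-\tfrac12(\sa_1+(m\cdot\nabla)\sa_1)E\cdot E+(m\cdot E)\div(\sa_1E)
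\]
and its analogue for $H$. The resulting boundary integrand is
\[
-\tfrac12(m\cdot\nu)(\sa_1\nu\cdot\nu)(E\cdot\nu)^2+O(|E\times\nu||E|),
\]
which is at most $c|E\times\nu|^2$ by \eqref{G}. Also $\sa+(m\cdot\nabla)\sa\ge\kappa a_0-ckI$. Integration over $J$ and \eqref{eq:E1} now give \eqref{eq:E2}.
\end{proof}

\begin{prop}\label{prop:energy}
Let $U$ and $\tilde U$ be controlled on $[0,T]$, and let $t\in[0,T]$. Then
\begin{equation}\label{eq:apriori}
\|U(t)-\tilde U(t)\|_2\ls\|U(0)-\tilde U(0)\|_2,\qquad z(t)\ls\|U(0)\|_{\cH^3}^2 .
\end{equation}
Condition \eqref{S} implies $\|U(t)\|_2\ls e^{-\omega_0t}\|U(0)\|_2$. Condition \eqref{G} implies \eqref{S}, and under \eqref{G} the right-hand sides in \eqref{eq:apriori} may be multiplied by $e^{-\omega t}$ for some $\omega>0$.
\end{prop}

\begin{proof}
\emph{1) Differences.} Let $V=U-\tilde U$ and $\bar a=\int_0^1a(\cdot,\tilde U+\vartheta V)\dd\vartheta$. Since $\bar aV=\cD(U)-\cD(\tilde U)$, we have
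\begin{equation}\label{eq:difference}
\bar a\,\partial_tV=MV-(\partial_t\bar a)V,\qquad\div(\bar aV)=0,\qquad BV=0,
\end{equation}
and $k\ls K+\tilde K$. The first estimate follows from \eqref{eq:E1} and Gronwall's lemma. Under \eqref{G}, the function $y=\|V\|_2^2$ also satisfies
\begin{equation}\label{eq:datko}
y(t_1)+\int_{t_0}^{t_1}y\dd t\ls y(t_0)\qquad\text{for }0\le t_0\le t_1\le T,
\end{equation}
which implies exponential decay. The same argument with $\sa=a_0$ proves \eqref{S}. Indeed, solenoidal data in the domain of the generator give solutions in $G^1$, by \cite[Lemma~5.1]{PS}.

\emph{2) The third time derivative.} Using $\partial_tU=a^{-1}MU$ to eliminate time derivatives, we find $z\ls\|U\|_{\cH^3}^2$. The field $u=\partial_t^3U$ satisfies $a\,\partial_tu=Mu+f$, where
\begin{gather*}
-f=4a'[U_t,U_{ttt}]+3a'[U_{tt},U_{tt}]+6a''[U_t,U_t,U_{tt}]+a'''[U_t,U_t,U_t,U_t],\\
\div(au)=-\div\big(3a'[U_t,U_{tt}]+a''[U_t,U_t,U_t]\big).
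\end{gather*}
Both expressions are bounded by sums of products of at least two factors $|\nabla^{j_i}U|$ with $j_i\le3$ and $\sum j_i\le4$. The Gagliardo--Nirenberg inequality $\|\nabla^2U\|_4^2\ls K\|U\|_{\cH^3}$ and the embedding $\cH^1\subset L^6$ give
\begin{equation}\label{eq:tame}
\|f\|_2+\|\div(au)\|_2\ls K\|U\|_{\cH^3}.
\end{equation}
The difference quotients $u_\rho=\rho^{-1}(U_{tt}(\cdot+\rho)-U_{tt})$ satisfy \eqref{eq:linear} with $\sa=a$ and sources $f_\rho$. As $\rho\to0$, the fields $u_\rho$, $f_\rho$ and $\div(au_\rho)$ converge to $u$, $f$ and $\div(au)$ in $L^2(\Omega)$, locally uniformly in time. So \eqref{eq:E1}, without the trace term, and \eqref{eq:E2} hold for $u$.

\emph{3) Spatial derivatives.} We apply Lemma~\ref{lem:divcurl} to $U$, $U_t$ and $U_{tt}$. The fields $G$ in that lemma are $a_0U-\cD(U)$, $(a_0-a)U_t$ and $(a_0-a)U_{tt}-a'[U_t,U_t]$, respectively. Since $\|U\|_{\cH^2}+\|U_t\|_{\cH^1}\ls\delta$, we get
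\[
\|\partial_t^jU\|_{\cH^{3-j}}\ls\|\partial_t^{j+1}U\|_{\cH^{2-j}}+\delta\|U\|_{\cH^3}+\|U\|_{\cH^2}\qquad\text{for }j=0,1,2 .
\]
For small $\delta$ it follows by interpolation that $z$ is comparable to $y=\|\partial_t^3U\|_2^2+\|U\|_2^2$. Steps 1) and 2) and Gronwall's lemma bound $y$. Under \eqref{G} they also give \eqref{eq:datko} for this $y$.

\emph{4) Consequence of \eqref{S}.} Let $P$ be the $a_0$-orthogonal projection onto $\{u:\div(a_0u)=0\}$. Its kernel consists of gradients of functions in $\cH^1_0$. These are stationary, so $P$ commutes with $\mathcal T(t)$. Since $\div\cD(U)=0$, we have $\|(I-P)U\|_2\ls\|a_0U-\cD(U)\|_2\ls\delta\|U\|_2$. Further, $a_0U_t=MU+(a_0-a)U_t$ and $\|(a_0-a)U_t\|_2\ls K\|U\|_2$. Duhamel's formula for $PU$ thus yields
\[
e^{\omega_0t}\|U(t)\|_2\ls\|U(0)\|_2+\int_0^tK(t')e^{\omega_0t'}\|U(t')\|_2\dd t',
\]
and Gronwall's lemma completes the proof.
\end{proof}

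\section{Uniform Lipschitz Estimate and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to control $K$. Sobolev's inequality would require $s>5/2$. We use instead the following estimate, which is proved in Section~\ref{sec:strichartz}.

\begin{prop}[Strichartz estimate]\label{prop:strichartz}
Let $\sigma>7/3$, $|J|\le1$ and $\|k\|_{L^2(J)}\ls1$. Every solution of \eqref{eq:linear} satisfies
\[
\|\one_\Omega Mu\|_{L^2(J,B^{-\sigma}_{\infty,\infty}(\RR^3))}\ls\|u\|_{L^\infty(J,L^2)}+\|f\|_{L^1(J,L^2)},
\]
with a constant independent of $J$.
\end{prop}

To turn this bound in a negative norm into a Lipschitz bound, we first gain regularity in time and then transfer it to space.

\begin{prop}\label{prop:lipschitz}
There is an $\alpha>0$ with the following property. Let $U$ be controlled on $[0,T]$ with $\|U(t)\|_{\cH^s}\le N$. Suppose that for each $h\in(0,1]$ there is a controlled solution $U^h$ on $[0,T]$ with
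\[
\|U(0)-U^h(0)\|_2\le h^sN,\qquad\|U^h(0)\|_{\cH^3}\le h^{s-3}N .
\]
Then $\|U\|_{L^2(J,C^{1,\alpha}(\overline\Omega))}\ls N$ for every interval $J\subset[0,T]$ with $|J|\le1$.
\end{prop}

\begin{proof}
Fix $\sigma\in(7/3,s)$ and $\gamma\in(1,s/\sigma)$. Choose $\alpha>0$ such that $\beta:=\gamma\alpha\le\min\{s-\gamma\sigma,1/6\}$. Put $Y=MU=\partial_t\cD(U)$ and $\bK=\|U\|_{L^2(J,C^{1,\alpha})}$, which is finite since $U\in G^3$. Let $\Delta_h$ be the forward difference in time. Norms of $\Delta_h^nY$ are taken over the times $t$ with $t,t+nh\in J$.

\emph{1) Third differences.} We apply Proposition~\ref{prop:strichartz} to $U-U^h$, using \eqref{eq:difference} and \eqref{eq:apriori}. We also apply it to the difference quotients $u_\rho$ of $U^h_{tt}$, using \eqref{eq:tame} and \eqref{eq:apriori}. Whenever $h/\rho$ is an integer, $h^{-3}\Delta_h^3U^h$ is an average of time translates of $u_\rho$. Letting $\rho\to0$, we obtain
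\[
\|\one_\Omega\Delta_h^3Y\|_{L^2B^{-\sigma}_{\infty,\infty}}\ls h^sN+h^3h^{s-3}N .
\]
Let $d\in(0,1]$. Testing a function $F$ against a bump of width $cd$ supported in $\Omega$ within distance $d$ of a given point, we see that
\[
\|F\|_\infty\ls d^{-\sigma}\|\one_\Omega F\|_{B^{-\sigma}_{\infty,\infty}}+d^\alpha\|F\|_{C^\alpha},\qquad
\|F\|_\infty\ls d^{-1/6}\|F\|_{\cH^{4/3}}+d^\alpha\|F\|_{C^\alpha}.
\]
We use the first inequality with $d=h^\gamma$ and the second with $d=|J|^2$. This gives
\begin{equation}\label{eq:third}
\|\Delta_h^3Y\|_{L^2L^\infty}\ls h^\beta(N+\bK),\qquad\|Y\|_{L^2(J,L^\infty)}\ls|J|^\beta(N+\bK).
\end{equation}

\emph{2) First differences.} Let $\varpi_n$ be the $n$th modulus of smoothness of $Y$ in $L^2(J,L^\infty)$. Marchaud's inequality \cite[Chapter~2, \S8]{DL}, whose proof also applies to vector-valued functions, states that
\[
\varpi_1(h)\ls h\int_h^{|J|}\varpi_3(\rho)\rho^{-2}\dd\rho+\frac h{|J|}\|Y\|_{L^2L^\infty}.
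\]
Hence $\varpi_1(h)\ls h^\beta(N+\bK)$ for $h\le|J|$.

\emph{3) Spatial regularity.} Fix $p<\infty$ and $\alpha'$ with $\alpha<\alpha'<\beta(1-3/p)$. For $h\le|J|/2$, set $Y_h=h^{-1}\Delta_h\cD(U)$ on the first half of $J$, and use the backward difference on the second half. For $h>|J|/2$, set $Y_h=0$. We claim that
\begin{equation}\label{eq:split}
\|Y-Y_h\|_{L^2L^\infty}+h\|Y_h\|_{L^2W^{1,p}}\ls h^\beta(N+\bK)\qquad\text{for }0<h\le1 .
\end{equation}
For $h>|J|/2$ this is \eqref{eq:third}. Otherwise $Y_h$ is a time average of $Y$, so the first term is at most $c\varpi_1(h)$.

For the second term we consider the forward difference $V=\Delta_hU$. We have $hY_h=\bar aV$ with $\bar a$ as in \eqref{eq:difference}, as well as $MV=\Delta_hY$, $\div(\bar aV)=0$ and $BV=0$. We apply Lemma~\ref{lem:divcurl} with $G=(a_0-\bar a)V$ and absorb the term $c\delta\|V\|_{W^{1,p}}$. It follows that
\[
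\|V\|_{W^{1,p}}+\|\bar aV\|_{W^{1,p}}\ls\|\Delta_hY\|_\infty+(1+K(t)+K(t+h))\|V\|_\infty .
\]
Since $\|V\|_\infty\ls h^{1/2}\bK$ and $\|K\|_{L^2}\le1$, the claim is proved.

\emph{4) Conclusion.} We write $Y$ as the telescoping sum of the $Y_h$ over dyadic $h$ and interpolate between $L^\infty$ and $W^{1,p}\subset C^{1-3/p}$. Then \eqref{eq:split} gives $\|Y\|_{L^2C^{\alpha'}}\ls N+\bK$. Lemma~\ref{lem:divcurl} with $G=a_0U-\cD(U)$ yields $\|U\|_{C^{1,\alpha}}\ls\|Y\|_{C^\alpha}+\|U\|_2$ for small $\delta$. Finally, $\|Y\|_{C^\alpha}\le\vartheta\|Y\|_{C^{\alpha'}}+c_\vartheta\|Y\|_2$ for every $\vartheta>0$. Taking $\vartheta$ small, we obtain $\bK\ls N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\|U^{(0)}\|_{\cH^s}\le r$. Let $U_j$ be the classical solutions for the data $U_j^{(0)}$ of Lemma~\ref{lem:approx}, and set $U_{-1}=0$.

\emph{1) Barrier argument.} Fix $n$, and suppose that $U_0,\dots,U_n$ are controlled on $[0,T]$. For $j\le n$, Proposition~\ref{prop:energy} gives
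\begin{equation}\label{eq:pieces}
\|U_j(t)-U_{j-1}(t)\|_2+2^{-3j}\|U_j(t)-U_{j-1}(t)\|_{\cH^3}\ls2^{-sj}c_j .
\end{equation}
Since $\cH^s=(L^2,\cH^3)_{s/3,2}$, summation yields $\|U_j(t)\|_{\cH^s}\ls\|c\|_{\ell^2}\ls N$. The same argument at $t=0$ shows that these solutions are controlled for small $T$.

Proposition~\ref{prop:lipschitz} applies to $U_j$, with $U^h=U_i$ for $i=\min\{j,\lfloor\log_2(1/h)\rfloor\}$ and with $cN$ in place of $N$. We interpolate its conclusion with $\|U_j(t)\|_2\ls e^{-\omega_0t}N$. For some $\omega'>0$ and all integers $l\ge0$ we get
\[
\|K_j\|_{L^2([l,l+1]\cap[0,T])}\ls e^{-\omega'l}N .
\]
So the left-hand sides in \eqref{eq:controlled} are $O(r)$ for $U_j$. If $r$ is small, independently of $n$ and $T$, both inequalities in \eqref{eq:controlled} are strict. Moreover, the $\cH^3$-norms stay bounded by \eqref{eq:apriori}. By continuity, all $U_j$ are global and controlled on every interval.

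\emph{2) Part (a).} By \eqref{eq:pieces}, $U_j$ converges to some $U$ in $C_b([0,\infty),\cH^s)$, with an error of order $\|(c_i)_{i>j}\|_{\ell^2}$. The limit solves \eqref{eq:maxwell}. It inherits \eqref{eq:controlled} and the estimates in (a), by Fatou's lemma in the case of $K$.

The energy identity for \eqref{eq:difference} only needs $G^1$ regularity and $K+\tilde K\in L^1_{\rm loc}$, so it proves uniqueness. By \eqref{eq:apriori}, the solutions depend on the data in a Lipschitz way in $L^2$. For data in a compact subset of $\cH^s$, the $U_j$ converge uniformly in $\cH^s$, and each $U_j$ stays in a bounded set of $\cH^3$. These facts give continuous dependence in $\cH^s$.

\emph{3) Parts (b) and (c).} If $U^{(0)}$ is $\cH^3$-admissible, its classical solution coincides with $U$ and is therefore controlled. Proposition~\ref{prop:energy} bounds $z$, and hence $T_{\max}=\infty$. Under \eqref{G}, the same proposition gives the decay of $z$ and an exponentially decaying factor in \eqref{eq:pieces}. Summing over $j$, we obtain the decay in $\cH^s$.
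\end{proof}

\section{Auxiliary Results}\label{sec:aux}

\subsection{Curl-div estimates}
We use the regularized Poincar\'e operators of Costabel and McIntosh \cite[Section~4]{CM}. On a bounded Lipschitz domain, every differential form can be written as
\begin{equation}\label{eq:poincare}
v=d\mathcal Rv+\mathcal R\,dv+\mathcal Sv .
\end{equation}
Here $\mathcal R$ is pseudodifferential of order $-1$ and gains one derivative in the Sobolev and H\"older spaces on $\Omega$, and $\mathcal S$ is smoothing. The $L^2$ case of the next lemma is a variant of \cite[Lemma~5.1]{PS}.

\begin{lem}\label{lem:divcurl}
Let $X$ be one of the spaces $L^p$ $(2\le p<\infty)$, $\cH^1$, $\cH^2$ or $C^\alpha$ $(0<\alpha<1)$. Let $X^1$ be the corresponding space with one more derivative. If $u,G\in X^1$, $Bu=0$ and $\div(a_0u)=\div G$, then
\[
\|u\|_{X^1}\ls\|Mu\|_X+\|G\|_{X^1}+\|u\|_2 .
\]
\end{lem}

\begin{proof}
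By \eqref{eq:poincare}, $u=(\nabla\ph,\nabla\psi)+u'$ with $\|u'\|_{X^1}\ls\|Mu\|_X+\|u\|_2$ and $\|(\ph,\psi)\|_{\cH^1}\ls\|u\|_2$. The boundary condition becomes $\nabla_\Gamma\psi+\lambda(\nabla_\Gamma\ph\times\nu)=g$, where the tangential field $g$ is a $C^3$ multiple of the trace of $u'$. Since $\div_\Gamma(\nabla_\Gamma\ph\times\nu)=\div_\Gamma(\nabla_\Gamma\psi\times\nu)=0$, we obtain
\[
\div_\Gamma\big((\lambda(\nabla_\Gamma\ph\times\nu))\times\nu\big)=\div_\Gamma(g\times\nu),\qquad
\div_\Gamma(\lambda^{-1}\nabla_\Gamma\psi)=\div_\Gamma(\lambda^{-1}g).
\]
These are scalar elliptic equations on $\Gamma$. They bound the traces of $\ph$ and $\psi$ with one more derivative than $g$. In $\Omega$ we have $\div(a_0(\nabla\ph,\nabla\psi))=\div(G-a_0u')$. The Sobolev and Schauder estimates for the Dirichlet problem now give the claim.
\end{proof}

\subsection{Approximation of the initial data}
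Mollification destroys the nonlinear compatibility conditions. We restore them by a boundary layer.

\begin{lem}\label{lem:approx}
Let $U^{(0)}$ be $\cH^s$-admissible with $\|U^{(0)}\|_{\cH^s}\le r$, where $r$ is small. There are $\cH^3$-admissible data $U_j^{(0)}$ and numbers $c_j$, $j\ge0$, such that $c_{j+1}\approx c_j$, $\|c\|_{\ell^2}\ls\|U^{(0)}\|_{\cH^s}\ls c_0$, and
\[
\|U^{(0)}-U_j^{(0)}\|_2+2^{-3j}\|U_j^{(0)}\|_{\cH^3}\ls2^{-sj}c_j .
\]
The $\ell^2$-tails of $c$ are uniformly small for data in a compact subset of $\cH^s$.
\end{lem}

\begin{proof}
Let $\cU(x,\cdot)$ be the local inverse of $\cD(x,\cdot)$, and put $Y_0=\cD(U^{(0)})$. The formal time derivatives of the solution with data $\cU(Y)$ are $T_0(Y)=\cU(Y)$ and $T_{k+1}(Y)=T_k'(Y)M\cU(Y)$. We look for $Y$ close to $Y_0$ with $\div Y=0$ and $BT_k(Y)=0$ for $k=0,1,2$. Let $h=2^{-j}$ and
\[
\|F\|_{n,h}=\|F\|_2+h^n\|F\|_{\cH^n},\qquad |g|_{n,h}=h^{1/2}\|g\|_{L^2(\Gamma)}+h^n\|g\|_{\cH^{n-1/2}(\Gamma)} .
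\]
By scaling, the usual trace and lifting theorems hold in these norms uniformly in $h\le1$. Put $\mathcal C(Y)=(h^kBT_k(Y))_{k=0,1,2}$. We measure such triples by $|g|=\sum_k|g_k|_{3-k,h}$.

\emph{1) Smoothing.} By \eqref{eq:poincare}, $Y_0=\curl\mathcal RY_0+\mathcal SY_0$. Let $F_i$ be the Littlewood--Paley pieces of a fixed extension of $\mathcal RY_0$ to $\cH^{s+1}(\RR^3)$. For $0<\vartheta<5/2-s$ we set
\[
\tilde Y=\curl\sum_{i\le j}F_i+\mathcal SY_0,\qquad c_j=2^{-\vartheta j}\|Y_0\|_{\cH^s}+\sum_i2^{-\vartheta|i-j|}2^{(s+1)i}\|F_i\|_2 .
\]
The sequence $c$ has the stated properties. Also $\div\tilde Y=0$, $\|\tilde Y\|_{\cH^2}\ls\|Y_0\|_{\cH^s}$, and
\[
\|\tilde Y-Y_0\|_{2,h}+h^3\|\tilde Y\|_{\cH^3}+h^{5/2}\|\nabla^2\tilde Y\|_{L^2(\Gamma)}\ls h^sc_j .
\]
We claim that $|\mathcal C(\tilde Y)|\ls h^sc_j$. The parts of highest order are bounded by $h^3\|T_k(\tilde Y)\|_{\cH^{3-k}}\ls h^3\|\tilde Y\|_{\cH^3}$. For $k\le1$ we have $BT_k(Y_0)=0$, so the part in $L^2(\Gamma)$ is bounded by
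\[
h^k\|T_k(\tilde Y)-T_k(Y_0)\|_{1,h}\ls\|\tilde Y-Y_0\|_{2,h}.
\]
For $k=2$ we use $\|T_2(\tilde Y)\|_{L^2(\Gamma)}\ls\|\nabla^2\tilde Y\|_{L^2(\Gamma)}+\|\tilde Y\|_{\cH^2}$, which holds since $\cH^1(\Omega)$ has traces in $L^4(\Gamma)$.

\emph{2) A right inverse.} For $F\in\cH^4$ we have $\mathcal C'(0)hMF=(B(hb_0M)^{k+1}F)_k$. On $\Gamma$, the $k$th entry equals $B(b_0A(\nu))^{k+1}(h\partial_\nu)^{k+1}F$ plus tangential derivatives of the $(h\partial_\nu)^lF$ with $l\le k$. The matrix $b_0A(\nu)$ is diagonalizable, and its kernel consists of the normal fields, on which $B$ vanishes. Hence $B(b_0A(\nu))^{k+1}$ maps onto the tangent plane.

Given a tangential triple $g$, we set $F|_\Gamma=0$, solve successively for $(h\partial_\nu)^{k+1}F|_\Gamma$, and lift these traces to $\Omega$. This defines a linear map $\mathcal Lg=hMF$ with
\[
\div\mathcal Lg=0,\qquad \mathcal C'(0)\mathcal Lg=g,\qquad \|\mathcal Lg\|_{3,h}\ls|g| .
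\]

\emph{3) Correction.} If $\|Y-\tilde Y\|_{3,h}\ls h^sc_j$, then $\|Y\|_\infty+h^{3/2}\|Y\|_{\cH^3}\ls r$. After the dilation $x\mapsto x/h$, the field $Y$ is thus of size $O(r)$ in $\cH^3$ on each unit ball. The product and chain rules on these balls give
\[
|(\mathcal C'(Y)-\mathcal C'(0))Z|\le o(1)\|Z\|_{3,h}\qquad\text{as }r\to0,
\]
uniformly in $h$. Therefore $g\mapsto g-\mathcal C(\tilde Y+\mathcal Lg)$ is a contraction on a ball of radius $ch^sc_j$. With its fixed point $g$ we set $U_j^{(0)}=\cU(\tilde Y+\mathcal Lg)$.
\end{proof}

\subsection{The Fresnel surface}\label{subsec:fresnel}
Let $a_*=\diag(\ep_*,\mu_*)$ be constant and symmetric with $a_*\approx I$. Assume that $\ep_*\mu_*^{-1}$ has three distinct eigenvalues. The constants below do not depend on the gaps between them. The matrix $\bA(\xi)=\sum_j\xi_j\bA_j=a_*^{-1/2}A(\xi)a_*^{-1/2}$ has the double eigenvalue $\tau_0=0$ and four nonzero eigenvalues $\tau_1(\xi),\dots,\tau_4(\xi)$. We write $L(\tau,\xi)=\tau I-\bA(\xi)$, and let $\xi$ vary in a fixed annulus $\mathbb A$.

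\begin{lem}\label{lem:fresnel}
There is a semialgebraic Lipschitz function $\fr:\mathbb A\to[0,1]$, comparable to the distance from two lines through $0$, with the following properties for $k\in\{1,2,3,4\}$.
\begin{enumerate}
\item[(a)] The eigenvalue $\tau_k$ is simple where $\fr>0$, and $\fr\nabla\tau_k$ is Lipschitz.
\item[(b)] On the set where $\fr(\xi)>0$ and $\tau_k(\xi)$ is an eigenvalue nearest to $\tau$, there are continuous matrices $X_j(\tau,\xi)$ with
\[
\bA_j=\partial_j\tau_k\,I+LX_j+X_j^*L,\qquad|X_j|\ls1/\fr .
\]
\item[(c)] For all unit vectors $e$ and all $R,\rho>0$,
\[
\big|\{\xi\in\mathbb A:\fr(\xi)\le R,\ |e\cdot\nabla\tau_k(\xi)|\le\rho\}\big|\ls R\rho\log(2+1/\rho).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical description of crystal optics, cf.\ \cite[Chapter~XV]{BW}.

\emph{1) Optic axes.} After a linear change of variables we may assume that $\mu_*=I$. Let $Q=\ep_*^{-1}$ have the eigenvalues $Q_1<Q_2<Q_3$. Then
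\[
Q=Q_2I+\varkappa(m_1\otimes m_2+m_2\otimes m_1),\qquad\varkappa=(Q_3-Q_1)/2,
\]
for unit vectors $m_1,m_2$ with $\varkappa|m_1\times m_2|=\fr_0:=((Q_2-Q_1)(Q_3-Q_2))^{1/2}$. Put $\hat\xi=\xi/|\xi|$ and $\fr=\min_i|m_i\times\hat\xi|$.

Let $q_1,q_2$ be the eigenvalues of the compression of $Q$ to $\hat\xi^\perp$, in either order, with unit eigenvectors $d_1,d_2$. The nonzero eigenvalues of $\bA(\xi)$ are $\pm|\xi|\sqrt{q_i}$, and their eigenvectors are smooth functions of $(\hat\xi,d_i,q_i)$. Put $g=q_2-q_1$, $\beta_i=\hat\xi\cdot Qd_i$ and $\beta=(\beta_1,\beta_2)$. The formula for $Q$ gives
\begin{equation}\label{eq:gap}
|g|=2\varkappa|m_1\times\hat\xi||m_2\times\hat\xi|,\qquad|\beta|\le|g|/\fr,\qquad\big||\beta|-\fr_0\big|\ls\fr .
\end{equation}
For the last inequality, note that $|\beta|=|\hat\xi\times Q\hat\xi|$ is Lipschitz and equals $\fr_0$ at $\pm m_i$.

Let $\partial_{(i)}$ be the derivative on the sphere in the direction $d_i$. Differentiating $d_1\cdot Qd_2=0$ and $q_1=d_1\cdot Qd_1$, we find
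\begin{equation}\label{eq:frame}
\partial_{(1)}d_1=-\hat\xi+\frac{\beta_2}gd_2,\qquad\partial_{(2)}d_1=\frac{\beta_1}gd_2,\qquad\partial_{(1)}q_1=-2\beta_1,\qquad\partial_{(2)}q_1=0 .
\end{equation}
In particular, $\nabla(|\xi|\sqrt{q_1})=q_1^{-1/2}y$ with $y=q_1\hat\xi-\beta_1d_1$. Let $\Pi_0,\dots,\Pi_4$ be the eigenprojections of $\bA$. By \eqref{eq:gap} and \eqref{eq:frame},
\[
|\nabla\Pi_m|+|\nabla^2\tau_m|\ls1/\fr,\qquad|\nabla(\tau_m-\tau_n)|\ls|\tau_m-\tau_n|/\fr .
\]
This proves (a).

\emph{2) Proof of (b).} Put $l_m=\tau-\tau_m$ and $C_{mn}=\Pi_m(\bA_j-\partial_j\tau_k)\Pi_n$. Differentiating $\bA\Pi_n=\tau_n\Pi_n$, we get $C_{mm}=\partial_j(\tau_m-\tau_k)\Pi_m$ and $C_{mn}=(\tau_n-\tau_m)\Pi_m\partial_j\Pi_n$ for $m\ne n$. Since $|l_k|\le|l_m|$, it follows that $|C_{mn}|\ls(|l_m|+|l_n|)/\fr$. Also $C_{kk}=0$. We can thus take
\[
X_j=\sum_{(m,n)\ne(k,k)}\frac{l_m}{l_m^2+l_n^2}\,C_{mn}.
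\]

\emph{3) The ray map.} Let $\mathcal J$ be the Jacobian of the map $\hat\xi\mapsto\bn=y/|y|$ on the sphere. Put $n_0=\hat\xi\cdot Q\hat\xi$. From \eqref{eq:frame} we compute
\[
\partial_{(1)}y=-\beta_1\hat\xi+\Big(n_0-\frac{\beta_2^2}g\Big)d_1-\frac{\beta_1\beta_2}gd_2,\qquad
\partial_{(2)}y=-\frac{\beta_1\beta_2}gd_1+\Big(q_1-\frac{\beta_1^2}g\Big)d_2 .
\]
Hence $|y|^3\mathcal J=|q_1D-(D\beta_1^2+q_1^2\beta_2^2)/g|$, where $D=n_0q_1-\beta_1^2\approx1$ is a principal minor of $Q$. By \eqref{eq:gap},
\begin{equation}\label{eq:jacobian}
\mathcal J\ls1+\fr_0/\fr,\qquad\text{and}\qquad\mathcal J\gtrsim\fr_0/\fr\quad\text{if }\fr\le c\fr_0\text{ with small }c .
\end{equation}
Indeed, in the second case $|\beta|\ge\fr_0/2$ and $|g|\ls\fr\fr_0$.

The vector $e^*=Qd_1/|y|$ is orthogonal to $\bn$, and $Q^{-1}e^*$ lies in the span of $e^*$ and $\bn$. So $e^*$ is an eigenvector of the compression of $Q^{-1}$ to $\bn^\perp$. The corresponding vector $y^*$, formed with $Q^{-1}$, equals $\hat\xi/|y|$. Thus the inverse of the ray map is one of the two ray maps of $Q^{-1}$. The only exception occurs if $\bn$ is an optic axis of $Q^{-1}$, and then $\hat\xi$ lies on one of finitely many curves.

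We mark the quantities for $Q^{-1}$ by a star. Since $\fr_0^*\approx\fr_0$, the inverse map has a Jacobian $1/\mathcal J\ls1+\fr_0/\fr^*(\bn)$.

\emph{4) Proof of (c).} By homogeneity we may work on the sphere. We have $|\bn-\hat\xi|\ls|\beta|\ls\fr_0+\fr$. So the ray map sends the set in (c) into the intersection of the strip $\{|e\cdot\bn|\ls\rho\}$ with four discs of radius $O(R+\fr_0)$. This intersection has area $O(\rho(R+\fr_0))$.

If $R\le c\fr_0$, then $1/\mathcal J\ls R/\fr_0$ by \eqref{eq:jacobian}, and the set has measure $O(R\rho)$. If $R>c\fr_0$, we integrate $1+\fr_0/\fr^*$ over the intersection. The integral of $1/\fr^*$ over the strip is $O(\rho\log(2+1/\rho))$, which gives (c).
\end{proof}

\subsection{Spectral averaging}
The next lemma will provide the trace estimate.

\begin{lem}\label{lem:averaging}
Let $\cI$ be an interval of length at most $1$, and let $0<h<1/2$. Let $P(p)$, $p\in\cI$, be a $C^1$ family of bounded self-adjoint operators on a Hilbert space with $\|P'(p)-I\|\le(4\ell)^{-1}$, where $\ell=\log(1/h)$. Then every square integrable function $\mathbf x$ on $\cI$ with values in this space satisfies
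\[
\Big\|\int_\cI\mathbf x(p)\dd p\Big\|^2\le8h\|\mathbf x\|_{L^2}^2+16\ell\,\|\mathbf x\|_{L^2}\|P\mathbf x\|_{L^2}.
\]
\end{lem}

\begin{proof}
Extend $\mathbf x$ by zero and put $\mathfrak m=\sup_t\|\int e^{itp}\mathbf x(p)\dd p\|$. For $\gamma>0$ let
\[
\mathbf x_\pm(p)=\int_0^\infty e^{-\gamma q}\mathbf x(p\pm q)\dd q .
\]
Plancherel's theorem gives $\|\mathbf x_\pm\|_{L^2}^2\le\mathfrak m^2/(2\gamma)$. By Fubini's theorem,
\[
\int_\cI\langle P'\mathbf x_+,\mathbf x_-\rangle\dd p=\iint_{q<p}e^{-\gamma(p-q)}\langle(P(p)-P(q))\mathbf x(p),\mathbf x(q)\rangle\dd p\dd q .
\]
By self-adjointness and Young's inequality, this has modulus at most $2\gamma^{-1}\|\mathbf x\|_{L^2}\|P\mathbf x\|_{L^2}$. Replacing $P'$ by $I$, we obtain
\[
\Big|\iint_{q<p}(p-q)e^{-\gamma(p-q)}\langle\mathbf x(p),\mathbf x(q)\rangle\dd p\dd q\Big|\le\frac2\gamma\|\mathbf x\|_{L^2}\|P\mathbf x\|_{L^2}+\frac{\mathfrak m^2}{8\ell\gamma}.
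\]
We integrate over $h\le\gamma\le1/h$. The kernel becomes $e^{-h(p-q)}-e^{-(p-q)/h}$. Replacing it by $1$ costs at most $2h\|\mathbf x\|_{L^2}^2$. Taking twice the real part, we arrive at
\[
\Big\|\int\mathbf x\dd p\Big\|^2\le4h\|\mathbf x\|_{L^2}^2+8\ell\|\mathbf x\|_{L^2}\|P\mathbf x\|_{L^2}+\mathfrak m^2/2 .
\]
The same bound holds for $e^{itp}\mathbf x(p)$. We take the supremum over $t$ and absorb the last term.
\end{proof}

\section{Dispersion up to the Boundary: Proof of Proposition~\ref{prop:strichartz}}\label{sec:strichartz}

For a small number $h>0$ we set
\[
\theta=h^{1/3},\qquad w=h/\theta=\theta^2,\qquad\ell=\log(1/h).
\]
We write $F\la G$ if $F\le c_\epsilon h^{-\epsilon}G$ for every $\epsilon>0$. Let $D=-i\partial$, $z=(t,x)$ and $\zeta=(\tau,\xi)$. Let $P_h=\psi(hD_x)$ be a Littlewood--Paley projection, and put $\mathcal Q=hP_hM$.

Steps 1) to 3) reduce the proposition to two estimates for homogeneous solutions. Steps 4) and 5) set up the wave packet transform, and Steps 6) and 7) prove the two estimates.

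\smallskip
\emph{1) Extension by zero.} We may assume that $\sigma<3$. We localize by a partition of unity and flatten $\Gamma$, transforming $E$ and $H$ as $1$-forms. This preserves the form of the equation and the space $B^{-\sigma}_{\infty,\infty}$. We extend $u$ by zero, and we extend the coefficient by reflection and interpolation with $I$. On $J\times\RR^3$ we obtain
\begin{equation}\label{eq:sheet}
\partial_tu=bMu+f+g\otimes\delta(x_3).
\end{equation}
Here $b\approx I$ is symmetric and block diagonal, and $|\nabla_{t,x}b|\le k(t)$ for a new function $k$ with $\|k\|_{L^2}\ls1$. The density $g$ is bounded pointwise by the tangential trace of $u$, so it is controlled in $L^2(J\times\RR^2)$ by \eqref{eq:E1}.

The zero extension of $Mu$ differs from $M$ applied to the extension by a source of the same kind. Such a source satisfies $\|P_h(g\otimes\delta)\|_\infty\ls h^{-2}\|g\|_{L^2(\RR^2)}$. Bounded frequencies are handled by Bernstein's inequality. It is therefore enough to prove that
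\begin{equation}\label{eq:goal}
\|\mathcal Qu\|_{L^2(J,L^\infty)}\la h^{-4/3}\big(\|u\|_{L^\infty L^2}+\|f\|_{L^1L^2}+\|g\|_{L^2}\big).
\end{equation}

\smallskip
\emph{2) Localization.} Split $J$ into $O(1/\theta)$ intervals $I$ with $\int_I(1+k^2)\le\theta$. Since $h^{-3/2}\theta^{1/2}=h^{-4/3}$, estimate \eqref{eq:goal} follows by summing the squares of
\begin{equation}\label{eq:interval}
\|\mathcal Qu\|_{L^2(I,L^\infty)}\la h^{-3/2}\theta\big(\|u\|_{L^\infty(I,L^2)}+\|f\|_{L^1(I,L^2)}+\theta^{-1/2}\|g\|_{L^2(I\times\RR^2)}\big).
\end{equation}
If $|I|\le w$, this is Bernstein's inequality.

Otherwise, take a partition of unity $(\chi_n)$ on $\RR^3$ at the scale $|I|$. Each $\chi_nu$ satisfies \eqref{eq:sheet} with an additional source $O(|I|^{-1}|u|)$. Since $|I|\ge h^{2/3}$, we have $\|\mathcal Qu\|_\infty^2\ls\sum_n\|\mathcal Q\chi_nu\|_\infty^2+\|u\|_2^2$.

On $I$ times a neighborhood of $\supp\chi_n$ of size $|I|$, the oscillation of $b$ is
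\[
O\Big(\int_Ik+|I|\inf_Ik\Big)=O\big((\theta|I|)^{1/2}\big).
\]
We reflect $b$ at the endpoints of $I$. We then interpolate it, at the scale $|I|$, with a constant matrix $b_*=a_*^{-1}$ that is within $O(h)$ of one of its values there. We can choose $a_*$ as in Subsection~\ref{subsec:fresnel}. This does not change the equation for $\chi_nu$, and the new coefficient satisfies on $\RR^4$
\begin{equation}\label{eq:local-coeff}
|b-b_*|\ls\theta,\qquad|\nabla_{t,x}b|\le k(t),\qquad\|k\|_{L^2(\RR)}^2\ls\theta .
\end{equation}
The new function $k$ is independent of $n$ and supported in an interval of length $O(\theta)$.

Let $t_0=\min I$. Under \eqref{eq:local-coeff} we will show that solutions of \eqref{eq:sheet} on $I$ satisfy
\begin{equation}\label{eq:local}
\|\mathcal Qu\|_{L^2L^\infty}\la h^{-3/2}\theta\big(\|u(t_0)\|_2+\theta^{-1/2}\|(1+k)u\|_{L^2L^2}+\|f\|_{L^1L^2}+\theta^{-1/2}\|g\|_{L^2}\big).
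\end{equation}
We apply this to $\chi_nu$ and sum the squares over $n$, using Minkowski's inequality for the source. The result is \eqref{eq:interval}.

\smallskip
\emph{3) Reduction to homogeneous solutions.} Let $\mathbb A$ be an annulus containing a neighborhood of $\supp\psi$. We define the non-glancing set
\[
\mathcal G=\{\xi\in\mathbb A:\fr(\xi)|\partial_3\tau_k(\xi)|\ge\theta\ell^4\text{ for }k=1,\dots,4\}.
\]
By Lemma~\ref{lem:fresnel}(a), there is a real cutoff $\chi(\xi)$ with $|\partial^\alpha\chi|\ls\theta^{-|\alpha|}$ such that a $\theta$-neighborhood of $\supp\chi$ lies in $\mathcal G$, and $\chi=1$ at the points of $\supp\psi$ where $\min_k\fr|\partial_3\tau_k|\ge3\theta\ell^4$. Lemma~\ref{lem:fresnel}(c), applied to dyadic values of $\fr$, gives $|\supp(\psi(1-\chi))|\la\theta$. Bernstein's inequality therefore bounds $\mathcal Q(1-\chi(hD))u$ as required in \eqref{eq:local}.

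For every symbol $\mathsf m(\xi)$ with $|\partial^\alpha\mathsf m|\ls\theta^{-|\alpha|}$ we have
\begin{equation}\label{eq:comm}
\|[\mathsf m(hD),b(t)]\|_{L^2\to L^2}\ls w\,k(t).
\end{equation}
Indeed, mollifying $b(t)$ at the scale $w$ changes it by $O(wk)$, and the Calder\'on--Vaillancourt theorem applies to the remaining commutator. If $\mathsf m$ is supported in $\mathbb A$, the product rule shows that \eqref{eq:comm} persists when the commutator is multiplied by $hM$ on one or both sides. In particular, $\chi(hD)u$ solves
\begin{equation}\label{eq:good}
(\partial_t-bM)\chi(hD)u=\chi(hD)f+[\chi(hD),b]Mu+\chi(hD)(g\otimes\delta),
\end{equation}
and the commutator term has norm $O(\theta^{-1/2}\|ku\|_{L^2L^2})$ in $L^1(I,L^2)$.

We call $Z$ a \emph{model field} if $\div Z=0$, the spatial Fourier transform of $Z$ is supported in $h^{-1}\supp\psi$ or in $h^{-1}\supp\chi$, and
\begin{equation}\label{eq:model}
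\|Z\|_{L^2(\RR^4)}+\theta^{1/2}\|Z\|_{L^\infty L^2}+\theta\|\partial_tZ-M(bZ)\|_{L^2(\RR^4)}\ls1 .
\end{equation}
In Steps 4) to 7) we prove that model fields satisfy
\begin{align}
\|Z\|_{L^2L^\infty}&\la\theta^{-4},\label{eq:I}\\
\|Z|_{x_3=0}\|_{L^2(\RR^3)}&\la\theta^{-1}\qquad\text{if the support lies in }h^{-1}\supp\chi .\label{eq:II}
\end{align}
We first deduce \eqref{eq:local} from these estimates.

Let $S(t,t')$ be the propagator of $\partial_tu=bMu$. It is uniformly bounded on $L^2(\RR^3)$. Let $\vartheta(t)$ be a cutoff at the scale $\theta$ which equals $1$ on $I$. By \eqref{eq:comm}, $\theta^{-1/2}\vartheta\,\mathcal QS(\cdot,t')u_0$ is a model field if $\|u_0\|_2\le1$. So \eqref{eq:I} gives
\begin{equation}\label{eq:hom}
\|\mathcal QS(\cdot,t')u_0\|_{L^2(I,L^\infty)}\la h^{-3/2}\theta\|u_0\|_2 .
\end{equation}
By Duhamel's formula, this handles the initial value and the first two sources in \eqref{eq:good}.

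For the last source, let $\mathbb P$ be the orthogonal projection onto divergence-free pairs. Gradients are fixed by $S$ and annihilated by $\mathcal Q$. Hence
\[
\int_I\mathcal QS(t,t')\chi(hD)(g(t')\otimes\delta)\dd t'=\mathcal QS(t,t_0)\mathbb Py,\qquad y=\int_IS(t_0,t')\chi(hD)(g(t')\otimes\delta)\dd t' .
\]
Let $\div Z_0=0$ and $\|Z_0\|_2\le1$. The field $Z(t)=S(t_0,t)^*Z_0$ solves $\partial_tZ=M(bZ)$ and is divergence free. Thus $\theta^{-1/2}\vartheta\,\chi(hD)Z$ is a model field. By \eqref{eq:II} and duality, $\|\mathbb Py\|_2\la\theta^{-1/2}\|g\|_{L^2}$.

We interpolate \eqref{eq:hom} with Bernstein's inequality. For $q>2$, the above integral then has norm $\la h^{-3/2}\theta^{2/q-1/2}\|g\|_{L^2}$ in $L^q(I,L^\infty)$. The Christ--Kiselev lemma \cite{CK} says that an integral operator which is bounded from $L^2$ to $L^q$, $q>2$, remains bounded when its kernel is restricted to $t'<t$. This holds also for vector-valued functions. We take $q$ close to $2$ and use $|I|\le1$. Estimate \eqref{eq:local} follows.

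\smallskip
\emph{4) Concentration near the characteristic set.} Let $Z$ be a model field, and let $k^*$ be the Hardy--Littlewood maximal function of $k$. By \eqref{eq:local-coeff} and \eqref{eq:model},
\begin{equation}\label{eq:max}
|b(z)-b(z')|\ls|z-z'|k^*(t'),\qquad\|k^*Z\|_{L^2(\RR^4)}\ls1 .
\end{equation}
Let $b_w$ be a mollification of $b$ in all four variables with Fourier support in $\{|\zeta|\le1/w\}$. Then $|b_w-b_*|\ls\theta$ and $\|(b-b_w)Z\|_{L^2}\ls w$.

Let $\widehat Z(\zeta)$ be the unitary Fourier transform in the semiclassical scaling. For $\xi\in\mathbb A$ we have
\[
(\tau-A(\xi)b_*)\widehat Z=A(\xi)\big((b_w-b_*)Z\big)^\wedge+O_{L^2}(\theta^2).
\]
Since $\div Z=0$, the left-hand side has modulus at least $c\,d(\zeta)|\widehat Z|$, where $d(\zeta)=\min_{k\ge1}|\tau-\tau_k(\xi)|$. The function $d$ is Lipschitz, and multiplication by $b_w-b_*$ moves Fourier supports by at most $\theta$. So $\mathsf n(\rho)=\|\one_{\{d\ge\rho\}}\widehat Z\|_{L^2}$ satisfies
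\[
\rho\,\mathsf n(\rho)\le c\theta\,\mathsf n(\rho-c\theta)+c\theta^2 .
\]
Iterating this inequality $O(\ell)$ times for $\rho\ge2c\theta$, we find a constant $C$ with $\mathsf n(C\theta\ell)\ls\theta$. We put
\[
\mathcal N=\{\zeta:\xi\in\mathbb A,\ d(\zeta)\le2C\theta\ell\}.
\]

\smallskip
\emph{5) Wave packets.} For $\ph\in C_c^\infty(\RR^4)$ supported in the unit ball, set
\[
(\cV_\ph u)(\cdot,\zeta)=\theta^{-2}\ph((hD_z-\zeta)/\theta)u .
\]
Then $\|\cV_\ph u\|_{L^2(\RR^8)}=\|\ph\|_2\|u\|_2$. We fix a real window of the form $\ph=\ph'(\tau,\xi_1,\xi_2)\ph_3(\xi_3)$, both factors having $L^2$-norm $1$, and we write $\cV=\cV_\ph$. Thus $\cV^*\cV=I$.

Let $a=b^{-1}$ and $u=bZ$. The convolution kernel of $\cV_\ph$ is concentrated at the scale $w$. Plancherel's theorem in $\zeta$ and \eqref{eq:max} yield, for every window,
\begin{equation}\label{eq:Vcomm}
\|\cV_\ph(au)-a\cV_\ph u\|_{L^2(\RR^8)}\ls w .
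\end{equation}
Define $W=e^{-iz\cdot\zeta/h}a_*^{1/2}\cV u$. By Step 4) and \eqref{eq:Vcomm},
\begin{equation}\label{eq:reconstruct}
Z=\cV^*\big(\one_{\mathcal N}\,e^{iz\cdot\zeta/h}aa_*^{-1/2}W\big)+Z',\qquad\|Z'\|_{L^2}\ls\theta .
\end{equation}
In the case of \eqref{eq:II} we replace $\mathcal N$ by $\mathcal N\cap\{\xi\in\mathcal G\}$, since $\cV Z$ vanishes for $\xi\notin\mathcal G$. The remainder $Z'$ has spatial frequencies $O(1/h)$. By Bernstein's inequality, it contributes $h^{-3/2}\theta$ to \eqref{eq:I} and $h^{-1/2}\theta$ to \eqref{eq:II}. Both are acceptable.

The functions $W_j=\theta^{-1}hD_jW$ and $W_{ij}=\theta^{-1}hD_iW_j$, with $0\le i,j\le3$ and $D_0=D_t$, are transforms of the same kind with other windows. We apply $\cV$ to $hD_t(au)=A(hD)u+O_{L^2}(\theta^2)$ and use \eqref{eq:Vcomm}. On $\RR^4\times\mathcal N$ this gives
\begin{equation}\label{eq:W}
\big(L(\zeta)+\Xi+L(hD)\big)W=O_{L^2}(\theta^2),\qquad\Xi(z,\tau)=\tau\,a_*^{-1/2}(a(z)-a_*)a_*^{-1/2}.
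\end{equation}
The matrix $\Xi$ is symmetric, of size $O(\theta)$, and independent of $\xi$. The $W_j$ satisfy the same equation.

Let $G(z,\zeta)$ be the sum of $|W|$, all $|W_j|$ and $|W_{ij}|$, and $\theta^{-2}$ times the moduli of the errors in these equations. Then
\begin{equation}\label{eq:G}
\|G\|_{L^2(\RR^4\times\mathcal N)}\ls1,\qquad|L(\zeta)W_j|\ls\theta G .
\end{equation}
For $\zeta\in\mathcal N$, let $\tau_k(\xi)$ be an eigenvalue nearest to $\tau$. We put $v=\nabla\tau_k(\xi)$ and take $X_j$ from Lemma~\ref{lem:fresnel}(b).

\smallskip
\emph{6) Proof of \eqref{eq:I}.} For $\fr\ge\theta$, let $\widetilde W=W-\theta\sum_{j=1}^3X_jW_j$ and $\mathcal X=hD_t-v\cdot hD_x$. Lemma~\ref{lem:fresnel}(b), \eqref{eq:W} and \eqref{eq:G} give
\[
(L(\zeta)+\Xi+\mathcal X)\widetilde W=O(\theta^2G)+\theta\sum_j\big(X_j^*LW_j-\Xi X_jW_j-X_j\mathcal XW_j\big)=O(\theta^2G/\fr).
\]
Since $L(\zeta)+\Xi$ is symmetric, we deduce the transport inequality $\big|(\partial_t-v\cdot\nabla)|\widetilde W|\big|\ls G/(\theta\fr)$. We integrate it along rays for a time $\theta\fr$ and use $|\widetilde W|\ls G$. For all $\zeta\in\mathcal N$ we obtain
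\[
|W(t,x,\zeta)|\ls\min\{1,\theta/\fr\}\,G(t,x,\zeta)+\frac{\one_{\{\fr\ge\theta\}}}{\theta\fr}\int_0^{\theta\fr}G(t-t',x+t'v,\zeta)\dd t' .
\]

The main term in \eqref{eq:reconstruct} is bounded by $\theta^{-2}\int_{\mathcal N}\Phi_0*_t\Phi*_x|W|\dd\zeta$. Here $\|\Phi_0\|_{L^1}\ls1$ and $\Phi(x)=w^{-3}(1+|x|/w)^{-4}$. The convolution with $\Phi_0$ is bounded on $L^2L^\infty$, so we omit it. By the Cauchy--Schwarz inequality, the first part of the bound for $|W|$ contributes at most
\[
c\,\theta^{-2}w^{-3/2}\Big(\int_{\mathcal N}\min\{1,\theta/\fr\}^2\dd\zeta\Big)^{1/2}\la\theta^{-2}w^{-3/2}\theta^{3/2}\le\theta^{-4}.
\]

The second part is a positive operator $T$ applied to $G$. With $t_*=t-t'$, the kernel of $TT^*$ at $(t,x;t',x')$ is at most
\[
c\,\theta^{-4}\int_{\mathcal N\cap\{\fr\ge\theta\}}\frac{\one_{\{|t_*|\le\theta\fr\}}}{\theta\fr}\,\Phi(x-x'+t_*v)\dd\zeta .
\]
For any $v_0\in\RR^3$ we may apply Lemma~\ref{lem:fresnel}(c) with $e\perp v_0$. For $\rho\ge\theta$ it shows that
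\[
|\{\zeta\in\mathcal N:\fr\le R,\ |v-v_0|\le\rho\}|\la\theta R\rho .
\]
We take $v_0=(x'-x)/t_*$ and sum over dyadic $R\ge\theta$ and dyadic $\rho\ge w/|t_*|$. The kernel is thus
\[
\la\theta^{-4}w^{-3}\min\{1,w/|t_*|\}\one_{\{|t_*|\le\theta\}},
\]
uniformly in $x$ and $x'$. Its integral in $t_*$ is $\la\theta^{-4}w^{-2}=\theta^{-8}$. By Young's inequality, $TT^*:L^2L^1\to L^2L^\infty$ has norm $\la\theta^{-8}$. This proves \eqref{eq:I}.

\smallskip
\emph{7) Proof of \eqref{eq:II}.} Write $z=(z',x_3)$ and $\zeta=(\zeta',\xi_3)$, and put
\[
\Sigma(z,\zeta')=\int\one_{\mathcal N}(\zeta)W(z,\zeta)\dd\xi_3 .
\]
We evaluate the main term of \eqref{eq:reconstruct} at $x_3=0$. The kernel of $\ph_3((hD_3-\xi_3)/\theta)$ between $x_3=0$ and $y$ is $w^{-1}\check\ph_3(-y/w)e^{-iy\xi_3/h}$, and its phase cancels $e^{iy\xi_3/h}$. So the trace equals
\[
\theta^{-2}\int\ph'\Big(\frac{hD_{z'}-\zeta'}\theta\Big)\Big[e^{iz'\cdot\zeta'/h}\int w^{-1}\check\ph_3(-y/w)\,(aa_*^{-1/2}\Sigma)(z',y,\zeta')\dd y\Big]\dd\zeta' .
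\]
The outer operator is $\theta^{-1/2}$ times the adjoint of an isometry. By the Cauchy--Schwarz inequality in $y$, the trace has norm at most $c(\theta w)^{-1/2}\|\Sigma\|_{L^2}$. It remains to show that $\|\Sigma\|_{L^2}\la\theta^{1/2}$.

Fix $x_3$ and $\zeta'$, and regard $W$ as a function of $\xi_3$ with values in $\mathfrak H=L^2(\RR^3_{z'})^6$. The set $\{\xi_3:\zeta\in\mathcal N\}$ is a union of $O(\ell)$ intervals $\cI$ on each of which $k$ and the sign of $v_3$ are constant and $\rho\le|v_3|\le2\rho$ for some dyadic $\rho\ge\theta$. Indeed, for each $\rho$ these conditions are semialgebraic of bounded complexity. So it suffices to prove that
\begin{equation}\label{eq:line}
\Big\|\int_\cI W\dd\xi_3\Big\|_{\mathfrak H}\la\theta^{1/2}\mathbf G,\qquad\mathbf G:=\|G\|_{L^2(\RR^3_{z'}\times\cI)} .
\end{equation}

On $\cI$, the function $p=\tau-\tau_k(\xi)$ is monotone, with $|p|\ls\theta\ell$ and $|\partial_{\xi_3}p|=|v_3|\ge\theta\ell^4/\fr$. Hence
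\begin{equation}\label{eq:short}
\int_\cI\frac{\mathrm d\xi_3}\fr\ls\ell^{-3}.
\end{equation}
On $\mathfrak H$ we define
\[
\Xi'=\Xi+(hD_t-\bA_1hD_1-\bA_2hD_2)\one_{\{|hD_{z'}|\le\theta\}} .
\]
This operator is self-adjoint, has norm $O(\theta)$, and does not depend on $\xi_3$. Because of the frequency support of $W$, equation \eqref{eq:W} reads $(L+\Xi')W=\theta\bA_3W_3+O(\theta^2G)$. For $W^\sharp=W-\theta X_3W_3$ it follows that
\[
(L+\Xi')W^\sharp=\theta v_3W_3+\theta X_3^*LW_3-\theta\,\Xi'X_3W_3+O(\theta^2G).
\]
Since $\fr|v_3|\ge\theta$, this has norm $O(\theta\rho\mathbf G)$ in $L^2(\cI,\mathfrak H)$. By \eqref{eq:short} and $\fr\ge\theta$, the difference $W-W^\sharp$ contributes at most $c\theta(\int_\cI\fr^{-2})^{1/2}\mathbf G\ls\theta^{1/2}\mathbf G$ to \eqref{eq:line}.

Let the matrix $\Lambda(\xi_3)$ solve $\partial_{\xi_3}\Lambda=X_3\Lambda$, with $\Lambda=I$ at some point of $\cI$. By \eqref{eq:short}, $\Lambda-I$ and the total variation of $\Lambda$ are $O(\ell^{-3})$. Put $P=\Lambda^*(L+\Xi')\Lambda$. Lemma~\ref{lem:fresnel}(b) gives
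\[
\partial_{\xi_3}P=\Lambda^*\big(-v_3I+X_3^*\Xi'+\Xi'X_3\big)\Lambda=-v_3\big(I+O(\ell^{-3})\big).
\]
In the variable $p$ we thus have $\mathrm dP/\mathrm dp=I+O(\ell^{-3})$.

We apply Lemma~\ref{lem:averaging} to $\mathbf x=|v_3|^{-1}\Lambda^{-1}W^\sharp$. With respect to $\mathrm dp=|v_3|\dd\xi_3$, this function satisfies $\|\mathbf x\|_{L^2}\ls\rho^{-1/2}\mathbf G$ and $\|P\mathbf x\|_{L^2}\ls\theta\rho^{1/2}\mathbf G$. On every subinterval $\cI'\subset\cI$ we obtain
\[
\Big\|\int_{\cI'}\Lambda^{-1}W^\sharp\dd\xi_3\Big\|_{\mathfrak H}^2\ls(h/\rho+\ell\theta)\mathbf G^2\la\theta\,\mathbf G^2 .
\]
Since $\Lambda$ has bounded variation, an integration by parts removes the factor $\Lambda^{-1}$. This proves \eqref{eq:line} and hence \eqref{eq:II}. The proof of Proposition~\ref{prop:strichartz} is complete. \qed

\end{document}
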